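\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cmu}{\check{\mu}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nH}{\mathcal{H}_{\mathrm{NA}}}
\newcommand{\gr}{\mathrm{gr}}

\title[$\mu$K-semistability and $\mu$-entropy maximization]{$\mu$K-semistability is equivalent to $\mu$-entropy maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inoue proved that a finitely generated filtration maximizing the characteristic $\mu^\lambda$-entropy has $\mu^\lambda$K-semistable central fibre. We prove the converse for $\lambda\le0$, assuming only that the central fibre is reduced. It follows from an entropy inequality which characterizes $\mu^\lambda$K-semistability for every real $\lambda$. For klt varieties, a logarithmic Sobolev inequality carries the converse into a range of positive $\lambda$. We also extend Inoue's vector-free criterion to semi log canonical schemes when $\lambda<0$. The main tool is a regularization theorem for arbitrary filtrations on reduced schemes. Examples in the Appendix show why the hypotheses are needed.
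\end{abstract}

\maketitle
\tableofcontents

\section{Main results}

In \cite[Theorems 1.1 and 1.2]{Ino2}, Inoue deduced $\mu$K-semistability from the maximization of the characteristic $\mu$-entropy. This article is about the opposite implication. Semistability is a first order condition, tested on equivariant test configurations of a central fibre. Maximality is a global condition, involving all test configurations of the original scheme. We pass from the former to the latter in three parts.

In section 2 we write the entropy of an equivariant test configuration as an integral of $\mu$-Futaki invariants. Degenerating a general test configuration makes it equivariant but may destroy finite generation. So in section 3 we approximate an arbitrary filtration by test configurations without losing entropy. Section 4 combines the two.

We work over $\mathbb C$. A polarized scheme $(X,L)$ is a projective scheme of pure dimension $n\ge1$ with an ample $\mathbb Q$-line bundle. We assume $X$ is \emph{reduced}, except in Example \ref{embedded}. It may be reducible, non-normal and not $\mathbb Q$-Gorenstein. We put $R_m=H^0(X,mL)$ and $R=\bigoplus R_m$. Filtrations of $R$ are multiplicative and linearly bounded, and are identified when they agree on a Veronese subring. Accordingly, limits in $m$ are taken along the multiples of an integer, which is then made more and more divisible. A test configuration is identified with its filtration, a positive rational multiple of a finitely generated $\mathbb Z$-filtration.

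\subsection{Characteristic $\mu$-entropy and $\mu$K-semistability}

\subsubsection{The $\mu$-entropy of a filtration}

Let $a_i$ be the weights (jumping numbers) of a filtration $F$ on $R_m$, and let $\nu_F=\lim m^{-n}\sum_i\delta_{a_i/m}$. Put
\[ Z(F)=\int e^{-t}\nu_F,\qquad U(F)=\varliminf_{m\to\infty}m^{1-n}\Big(\sum_ie^{-a_i/m}-m^nZ(F)\Big). \]
With $u=e^{-t}/Z(F)$, the characteristic $\mu$-entropy of \cite[section 2.3.4]{Ino2} is
\[ \cmu^\lambda(F)=-4\pi\frac{U(F)}{Z(F)}+\lambda\check\sigma(F),\qquad \check\sigma(F)=n+\int u\log u\ \nu_F . \]
It is invariant under the shifts $a_i\mapsto a_i+cm$. A proper vector $\xi$, generating a torus $T$, defines a filtration $F_\xi$. One calls $(X,L)$ \emph{$\cmu^\lambda_\xi$K-semistable} if $\Fut^\lambda_\xi(H)\ge0$ for every $T$-equivariant test configuration $H$. By \cite[sections 2.3.3 and 2.3.4]{Ino2},
\begin{equation}\label{variation}
\Fut^\lambda_\xi(H)=-\frac{d}{d\rho}\Big|_{\rho=0}\cmu^\lambda(F_\xi+\rho H),
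\end{equation}
where the weights are added in a basis of $T$-eigenvectors.

Two filtrations $F,G$ are diagonal in a common basis of $R_m$, with weights $a_i,b_i$. Let $(q_i)$ and $(p_i)$ be the probability vectors proportional to $(e^{-a_i/m})$ and $(e^{-b_i/m})$, respectively. We define the \emph{relative entropy} and the pseudo-distance
\[ D(G\|F)=\varlimsup_{m\to\infty}\sum_ip_i\log\frac{p_i}{q_i}\ \ge0,\qquad d_1(F,G)=\lim_{m\to\infty}m^{-n-1}\sum_i|a_i-b_i| . \]

\subsubsection{The equivalence}

\begin{thm}[Summary of sections \ref{tomography} and \ref{equivalence}]\label{main}
Let $F$ be a finitely generated filtration of $(X,L)$ with reduced central fibre $(X_o,L_o)$, and let $\xi$ be the induced vector. For every $\lambda\in\mathbb R$, the following are equivalent.
\begin{enumerate}
\item[(a)] $(X_o,L_o)$ is $\cmu^\lambda_\xi$K-semistable.
\item[(b)] Every test configuration $G$ of $(X,L)$ satisfies
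\begin{equation}\label{mainineq}
\cmu^\lambda(G)\le\cmu^\lambda(F)+\lambda D(G\|F).
\end{equation}
\item[(c)] Every filtration $G$ of $(X,L)$ satisfies \eqref{mainineq}.
\end{enumerate}
\end{thm}

By Theorem \ref{reg} below, maximizing $\cmu^\lambda$ over test configurations is the same as maximizing it over all filtrations. We call a maximizer \emph{unique} if it is the only one, up to shift, among finitely generated filtrations with reduced central fibre.

\begin{cor}\label{converse}
Let $\lambda\le0$. Then $F$ as above maximizes $\cmu^\lambda$ if and only if $(X_o,L_o)$ is $\cmu^\lambda_\xi$K-semistable. For $\lambda<0$ such an $F$ is the unique maximizer. In particular, for a proper vector $\xi$ on $(X,L)$, the scheme $(X,L)$ is $\cmu^\lambda_\xi$K-semistable if and only if $F_\xi$ maximizes $\cmu^\lambda$.
\end{cor}

In this generality the range $\lambda\le0$ is optimal (Example \ref{triangle}). The statement fails when the central fibre has embedded points (Example \ref{embedded}).

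\subsubsection{Positive $\lambda$}

For klt varieties the converse survives beyond $\lambda=0$. Let $w(\xi)$ be the length of the smallest interval supporting $\nu_{F_\xi}$.

\begin{thm}[Summary of sections \ref{sobolev} and \ref{positive}]\label{klt}
\leavevmode
\begin{enumerate}
\item In Theorem \ref{main}, suppose $X_o$ is a klt variety and (a) holds. Then every filtration $G$ satisfies
\[ \cmu^\lambda(G)\le\cmu^\lambda(F)+(\lambda-c)D(G\|F), \]
where $c>0$ depends only on $(X_o,L_o)$ and an upper bound of $|\lambda|+w(\xi)$.
\item For every polarized klt variety $(X,L)$ there is $\lambda_0>0$ with the following property. For all $\lambda<\lambda_0$ and all proper vectors $\xi$, the variety $(X,L)$ is $\cmu^\lambda_\xi$K-semistable if and only if $F_\xi$ maximizes $\cmu^\lambda$. In that case $F_\xi$ is the unique maximizer.
\end{enumerate}
\end{thm}

Inoue speculated that the three conditions of \cite[Corollary 1.11]{Ino2} are equivalent. Part (2) proves the equivalence of the first two for $\lambda<\lambda_0$. Some upper bound on $\lambda$ is necessary (Example \ref{line}). We do not determine the best $\lambda_0$, and we do not treat the third condition, which concerns Perelman's entropy.

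\subsubsection{The vector-free criterion}

The next result removes the klt assumption from \cite[Theorem 1.1 (2)]{Ino2} for $\lambda<0$. It fails for $\lambda\ge0$ (Examples \ref{triangle} and \ref{conic}).

\begin{thm}[Summary of section \ref{vectorfree}]\label{slc}
Let $X$ be semi log canonical and $\lambda<0$. Then $(X,L)$ is $\cmu^\lambda_\xi$K-semistable for some $\xi$ if and only if for each test configuration $G$ there is a proper vector $\zeta$ with $\cmu^\lambda(F_\zeta)\ge\cmu^\lambda(G)$. In that case $F_\xi$ maximizes $\cmu^\lambda$.
\end{thm}

\subsection{Regularization of filtrations}

\begin{thm}[Summary of section \ref{regularization}]\label{reg}
Let a torus $T$, possibly trivial, act on $(X,L)$. Let $F$ be a $T$-invariant filtration with $U(F)<\infty$. Then there are $T$-equivariant test configurations $F_i$, with reduced central fibres and a common linear bound, such that
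\[ d_1(F_i,F)\to0,\qquad\varlimsup_{i\to\infty}U(F_i)\le U(F). \]
In particular $\varliminf\cmu^\lambda(F_i)\ge\cmu^\lambda(F)$ for every $\lambda\in\mathbb R$.
\end{thm}

\subsection{Relation to other works}

The converse was known for $\lambda\le0$ on manifolds admitting a $\mu^\lambda$-cscK metric \cite{Ino1,Ino2}, and for toric test configurations of toric varieties \cite{Ino3}. From \cite{Ino3} we take the idea that the entropy is linear in the density $u$, up to the term $u\log u$. From \cite{Ino2} we take tomography by truncation. For Fano varieties and $\lambda=2\pi$, the converse comes from the $H$-entropy theory of Han--Li \cite{HL} and Blum--Liu--Xu--Zhuang \cite{BLXZ}; see \cite[section 4.3.1]{Ino2}. The analogue of Inoue's implication for the Calabi energy is due to Dervan \cite{Der}. Initial filtrations, and the loss of finite generation, appear in \cite{Sze,CS,HL}.

Trusiani \cite{Tru}, building on Li \cite{Li}, proved the regularization of non-archimedean entropy on manifolds. Lemma \ref{fujita} is his result, and we include a short proof. Step 2 of Proposition \ref{approx} is an algebraic form of the envelope $P(\varphi+\varepsilon A_X)$ studied by Xia and by Darvas--Zhang; see \cite{DZ}. Theorem \ref{reg} needs two further ingredients: a comparison of $U$ with intersection numbers, and a descent from the normalization. For the first we globalize the classical Frobenius proof of Lech's inequality. This gives a one-sided form of the two-term expansion which is a hypothesis in \cite{Yao}.

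\section{Tomography of the characteristic $\mu$-entropy}

\subsection{Algebraic preliminaries}

\subsubsection{Filtrations on reduced schemes}\label{prelim}

We write $rF$ and $F\wedge\tau$ for the filtrations with weights $ra_i$ and $\min\{a_i,m\tau\}$, and put $E(F)=\int t\,\nu_F$.

Let $\tilde X$ be the normalization of $X$, with section ring $\tilde R$. If $F$ has non-negative weights, put $\tilde F^a\tilde R_m=\sum_kF^aR_{m-k}\cdot\tilde R_k$. This filtration splits along the components of $\tilde X$. For a non-zero-divisor $c\in R_l$ in the conductor,
\[ F^aR_m\subset\tilde F^a\tilde R_m,\qquad c\cdot\tilde F^a\tilde R_m\subset F^aR_{m+l}. \]
Hence $\nu_F$ exists and equals $\nu_{\tilde F}$, by \cite{BC}. The limit
\[ d_1(F,G)=E(F)+E(G)-2E(F\cap G) \]
therefore exists too, and it satisfies the triangle inequality by \cite{BE}. Since $\dim\tilde R_m/R_m=O(m^{n-1})$, restriction from $\tilde R$ to $R$ preserves spectral measures and $d_1$. We use $d_1$ between filtrations of the two rings in this way. Thus $d_1(F,\tilde F)=0$. Truncation does not increase $d_1$.

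\subsubsection{The second term}

\begin{lem}\label{expansion}
Let $\bigoplus A_m$ be a finitely generated graded algebra of dimension $n+1$, with an additional grading by weights in $\mathbb R^r$. There are compactly supported measures $\nu$ (positive), $\beta_0$ (signed) and $\beta_1\ll\nu$ (vector valued) such that the weights $\mathbf a_i$ of $A_m$ satisfy
\begin{gather*}
\sum_if(\mathbf a_i/m)=m^n\nu(f)+m^{n-1}\beta(f)+o(m^{n-1}),\\
\beta(f)=\int f\,d\beta_0+\int\nabla f\cdot d\beta_1 .
\end{gather*}
Here $f$ is any continuous function which is smooth on both closed sides of a $\nu$-null hyperplane. In a family of parallel hyperplanes, all but finitely many are $\nu$-null.
\end{lem}

\begin{proof}
We may assume the algebra is generated in one degree $d$, by elements $y_i$ of weight $dp_i$. The standard monomials for a monomial order form a basis. They are a finite disjoint union of sets $\{y^{\gamma+\alpha}:\alpha\in\mathbb N^I\}$ with $|I|\le n+1$ (a Stanley decomposition).

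Let $m=dk$ and $k'=k-|\gamma|$. On the standard simplex $\Sigma$ with vertex set $I$, put $p(z)=\sum z_ip_i$ and $v(z)=\sum\gamma_i(p_i-p(z))$. The normalized weight of $y^{\gamma+\alpha}$ is $p(\alpha/k')+v(\alpha/k')/k$. Sets with $|I|<n$ are negligible, and those with $|I|=n$ give Riemann sums of order $m^{n-1}$. For $|I|=n+1$, the formulae of Taylor and Euler--Maclaurin give
\[ k'^n\int_\Sigma f\circ p+\frac{k^{n-1}}2\int_{\partial\Sigma}f\circ p+k^{n-1}\int_\Sigma(\nabla f\circ p)\cdot v+o(k^{n-1}). \]
The crease of $f$ meets $O(k^{n-1})$ lattice cells and costs $O(1/k)$ on each. Finally, $\nu$ is a finite sum of affine images of Lebesgue measures on simplices, which gives the last claim.
\end{proof}

\subsection{Entropy as an integral of $\mu$-Futaki invariants}\label{tomography}

Let $\xi$ be a proper vector generating $T$, and let $G$ be a $T$-equivariant test configuration. We apply Lemma \ref{expansion} to $\gr_GR$, with coordinates $(x,t)\in\mathfrak t^\vee\times\mathbb R$. Put
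\begin{gather*}
u_0=\frac{e^{-\langle x,\xi\rangle}}{Z(F_\xi)},\qquad u_1=\frac{e^{-t}}{Z(G)},\\
\Lambda(f)=4\pi\beta(f)-\lambda\nu(f\log u_0)-\kappa\nu(f),
\end{gather*}
where the constant $\kappa$ is chosen so that $\Lambda(u_0)=0$. We have $\nu(u_0)=\nu(u_1)=1$ and $D(G\|F_\xi)=\nu(u_1\log(u_1/u_0))$. Hence
\begin{equation}\label{identity}
\cmu^\lambda(G)-\cmu^\lambda(F_\xi)=-\Lambda(u_1)+\lambda D(G\|F_\xi).
\end{equation}

\begin{prop}\label{finite}
If $(X,L)$ is $\cmu^\lambda_\xi$K-semistable, then $\Lambda(u_1)\ge0$.
\end{prop}

\begin{proof}
Fix a rational $\eta\in\mathfrak t$ and put $s=t-\langle x,\eta\rangle$. For $\tau\in\mathbb Q$, twist $G$ by $-\eta$, truncate it at $\tau$ and shift it by $-\tau$. The resulting filtration $H_\tau$ has normalized weights $h=-(\tau-s)_+$. Its Rees algebra is the part of a finitely generated multigraded algebra lying over a rational half space. So $H_\tau$ is a $T$-equivariant test configuration.

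Suppose $\{s=\tau\}$ is $\nu$-null. The density of $F_\xi+\rho H_\tau$ is $u_0e^{-\rho h}/\nu(u_0e^{-\rho h})$, whose derivative at $\rho=0$ is $-u_0h+\nu(u_0h)u_0$. By \eqref{variation} and Lemma \ref{expansion},
\[ \Fut^\lambda_\xi(H_\tau)=g(\tau),\qquad\text{where}\quad g(\tau):=\Lambda\big(u_0(\tau-s)_+\big). \]
The function $g$ is continuous outside a finite set, so $g\ge0$ almost everywhere. The identity $e^{-s}=\int(\tau-s)_+e^{-\tau}d\tau$ may be differentiated once under the integral. Fubini's theorem therefore gives
\begin{equation}\label{tomo}
\Lambda(u_0e^{-s})=\int_{\mathbb R}g(\tau)e^{-\tau}d\tau\ge0 .
\end{equation}
As $\eta\to\xi$, the function $u_0e^{-s}$ converges in $C^1$ to a positive multiple of $u_1$.
\end{proof}

\subsection{A logarithmic Sobolev inequality}\label{sobolev}

In this subsection $X$ is a klt variety. The letters $c,C$ denote positive constants depending only on $(X,L)$ and an upper bound of $|\lambda|+w(\xi)$. We conjugate $\xi$ into a fixed maximal torus, and add a scalar so that $0\le\langle x,\xi\rangle\le w(\xi)$ on the moment polytope. Put $V=(L^n)/n!$.

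\begin{lem}\label{iso}
Let $H$ be a non-trivial $T$-equivariant test configuration with reduced central fibre and $\max\operatorname{supp}\nu_H=0$. Put $p=\nu_H((-\infty,0))/V$. Then
\[ \Fut^\lambda_\xi(H)\ge(c\,p^{-1/n}-C)\,|E(H)| . \]
\end{lem}

\begin{proof}
By homogeneity, we may assume $H$ is the filtration of a normal test configuration $(\mathcal X,\cL)$. Take an equivariant resolution of $\bar{\mathcal X}$ dominating $X\times\PP^1$, with central fibre $\sum b_\Gamma\Gamma$. There $\cL=L-\Phi$ with $\Phi=\sum b_\Gamma\phi_\Gamma\Gamma\ge0$, and
\[ (n+1)!\,|E(H)|=\sum_{j=0}^n\Phi\cdot L^j\cdot\cL^{n-j}. \]
The terms are non-negative, and the Hodge index theorem shows that $\Phi\cdot\cL^n$ is the largest.

Consider the intersection formula for $\Fut^\lambda_\xi$ in \cite[section 2.3.2]{Ino2}. The numbers $(e^{\bar\cL};\xi)$ and $(\bar\cL.e^{\bar\cL};\xi)$ are integrals of $t$ times a bounded function of $x$, so they are $O(|E(H)|)$. Expanding the log canonical class as in \cite[section 1.1.4]{Ino2}, we get
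\[ \frac{Z(F_\xi)}{2\pi}\Fut^\lambda_\xi(H)=\sum_\Gamma b_\Gamma A_X(v_\Gamma)(\Gamma.e^{\cL};\xi)+(K_X.e^{\cL};\xi)+O(|E(H)|). \]

We represent $L$ and $\cL|_\Gamma$ by pulled back Fubini--Study forms. They are semipositive, and their moment maps take values in the moment polytope. Hence $(\Gamma.e^{\cL};\xi)\ge c\,\Gamma\cdot\cL^n$. We represent $K_X$ by a fixed difference of such forms on $X$, which is bounded by a multiple of the form of $L$. For $\cL_\theta=L-\theta\Phi$ and $0\le\theta\le1$, integration over the $\Gamma$ gives
\[ \Big|\frac d{d\theta}(K_X.e^{\cL_\theta};\xi)\Big|=|(\Phi.K_X.e^{\cL_\theta};\xi)|\le C\,\Phi\cdot(L\cdot\cL_\theta^{n-1}+\cL_\theta^n)\le C|E(H)| . \]
The value at $\theta=0$ is zero, since the classes are pulled back from $X$. So $(K_X.e^{\cL};\xi)=O(|E(H)|)$.

It remains to bound $A_X(v)$ for a non-trivial $v=v_\Gamma$. Let $\nu_v$ be the spectral measure of $v$, with support $[0,T_v]$. It is the image of Lebesgue measure on an Okounkov body under a linear function \cite{LM}. A homothety centred at a minimum point gives $\nu_v([0,y))\ge V(y/T_v)^n$ for $y\le T_v$. The $H$-weight of $f\in R_m$ is at most $v(f)-m\phi_\Gamma$. Hence $\phi_\Gamma\le T_v$ and $p\ge(\phi_\Gamma/T_v)^n$. Since $X$ is klt, $A_X(v)\ge\alpha T_v$ with $\alpha=\alpha(X,L)>0$ \cite{BlJ}. Thus $A_X(v_\Gamma)\ge\alpha p^{-1/n}\phi_\Gamma$, and
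\[ \sum b_\Gamma A_X(v_\Gamma)\,\Gamma\cdot\cL^n\ge\alpha p^{-1/n}\,\Phi\cdot\cL^n\ge n!\,\alpha p^{-1/n}|E(H)|. \qedhere \]
\end{proof}

\begin{prop}\label{lsi}
If $(X,L)$ is $\cmu^\lambda_\xi$K-semistable and the $T$-equivariant test configuration $G$ has reduced central fibre, then $\Lambda(u_1)\ge cD(G\|F_\xi)$.
\end{prop}

\begin{proof}
We keep the notation of Proposition \ref{finite}. Let $\mathbb E$ denote the expectation for the probability measure $u_0\nu$, which is comparable to $\nu$. Put $\ell=\log\mathbb Ee^{-s}$. It suffices to prove
\begin{equation}\label{ent}
\Lambda(u_0e^{-s})\ge c\,\mathbb E[(-s-\ell)e^{-s}],
\end{equation}
since we can then divide by $e^\ell$ and let $\eta\to\xi$.

The central fibre is reduced exactly when the weight of $f^k$ is $k$ times that of $f$. This property passes from $G$ to $H_\tau$. Put $p(\tau)=\nu(s<\tau)/V$. By Lemma \ref{iso}, there is a constant $\varepsilon\in(0,1)$ such that
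\[ g(\tau)\ge c\,p(\tau)^{-1/n}\,\mathbb E(\tau-s)_+ \]
for almost every $\tau$ with $0<p(\tau)\le\varepsilon$. Adding a constant to $s$ multiplies both sides of \eqref{ent} by the same factor. So we may assume $\sup\{\tau:p(\tau)\le\varepsilon\}=0$.

Put $y=\max\{-s,0\}$. Markov's inequality gives $p(-\theta)\le C\min\{1,e^{\ell-\theta}\}$. By semistability we may discard $\tau>0$ in \eqref{tomo}, and we obtain
\begin{align}
\Lambda(u_0e^{-s})&\ge c\,\mathbb E\int_0^y(y-\theta)e^\theta\big(1+(\theta-\ell)_+\big)d\theta\notag\\
&\ge c\,\mathbb E\big[\min\{y,1\}^2e^y\max\{1,y-\ell\}\big].\label{tail}
\end{align}
If $\ell\ge1$, this dominates $c\,\mathbb E[(y-\ell)_+e^y]$, and \eqref{ent} follows.

Suppose $\ell\le1$. As $\ell e^\ell\ge e^\ell-1$, the expectation in \eqref{ent} is at most $\mathbb E\psi(s)$, where $\psi(s)=\int_0^s\theta e^{-\theta}d\theta$. We have $y^2/2\le\psi(-y)\le\min\{y,y^2\}e^y$, so \eqref{tail} dominates $c\,\mathbb E\psi(-y)$.

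It remains to treat the region $s>0$, when $S=\max s$ is positive. By Brunn--Minkowski \cite[section 3.3.5]{Ino2}, the function $(1-p)^{1/n}$ is concave on $(-\infty,S]$. Hence $p(0)=\varepsilon$, and
\[ 1-p(-\delta S)\le(1+\delta)^n(1-\varepsilon)\le1-\varepsilon/2 \]
for some $\delta>0$ depending only on $\varepsilon$ and $n$. For $0<s\le S$ we get $\psi(s)\le S^2/2\le C\,\mathbb Ey^2\le C\,\mathbb E\psi(-y)$.
\end{proof}

\section{Regularization of filtrations}\label{regularization}

In this section $N=n+1$. We omit pull-backs of divisors from the notation.

\subsection{Intersection numbers of a filtration}

\subsubsection{Models}

Let $\mathfrak p$ be the radical ideal of the singular locus of $X$, and let $\mathfrak c$ be its product with the conductor. Then $\mathfrak c$ is an ideal of $\cO_{\tilde X}$ contained in $\mathfrak p$. Take a $T$-equivariant log resolution $Y\to\tilde X$ of $\mathfrak c$ which is an isomorphism over the smooth locus of $X$. Let $\Delta=\sum\Delta_j$ be the reduced preimage of the singular locus.

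A \emph{model} is a smooth projective $W$ with a $T\times\mathbb G_m$-equivariant birational morphism to $Y\times\PP^1$, isomorphic away from the fibre $W_0$, such that $\Delta_W+W_{0,\mathrm{red}}$ is snc. Here $\Delta_W=\sum\Delta_{j,W}$ is the strict transform of $\Delta\times\PP^1$. Put $\cK_W=K_W+\Delta_W+W_{0,\mathrm{red}}$. If $W'$ dominates $W$, then
\begin{equation}\label{discrepancy}
0\le\cK_{W'}-\cK_W\le K_{W'/W}.
\end{equation}

Let $G$ be a filtration of $R$ or $\tilde R$ with weights in $[0,Cm]$, where $C\in\mathbb N$. Consider the graded linear series
\[ V_m(G)=\bigoplus_{j\in\mathbb N}G^j\cdot z^{-j}\subset H^0(Y\times\PP^1,m(L+C[0])), \]
where $G^j$ is taken in degree $m$. We only use $T$-invariant $G$. The moving part $M_m=M_m(G)$ is then a free divisor on some model, equal to $mL$ plus an effective vertical divisor. We have $M_m+M_k\le M_{m+k}$ and $M_m(F)=M_m(\tilde F)$. We write $P=P_G$ for the formal limit of $M_m/m$. That is,
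\[ B\cdot P^n=\lim B\cdot(M_m/m)^n,\qquad P^N=\lim(M_m/m)^N \]
for a divisor $B$ on any birational model. We call $P$ \emph{big} if $P^N>0$ on every component. On each component the following hold.

\begin{enumerate}
\item[(P1)] $P^N=N!\,E(G)$. This is Fujita approximation for graded linear series \cite[Theorem 3.5]{LM}.
\item[(P2)] $A^N(P^N)^n\le(A\cdot P^n)^N$ for nef $A$. This is the Khovanskii--Teissier inequality.
\item[(P3)] If $P_G$ is big, the $G_i$ have a common linear bound and $d_1(G_i,G)\to0$, then $B\cdot P_{G_i}^n\to B\cdot P_G^n$.
\end{enumerate}
For (P3), passing through $G_i\cap G$ reduces us to comparable filtrations. If $A\le A'$ are nef and big with $A^N/A'^N\to1$, then Diskant's inequality \cite[Theorem F]{BFJ} shows that $A-(1-o(1))A'$ is pseudoeffective. Apply this to the moving parts, and write $B$ as a difference of ample divisors.

Finally, let $w_m(G)$ be the sum of the weights in degree $m$, and put
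\[ b(G)=\varlimsup_{m\to\infty}m^{-n}\big(w_m(G)-m^NE(G)\big). \]

\subsubsection{Fubini--Study metrics}

For $\varphi\in\nH(\tilde X,L)$ with $\varphi\ge0$, the filtration $F_\varphi$ of \cite[section 3.2.6]{Ino2} is a test configuration of $\tilde X$ with reduced central fibre. Its limit $P_{F_\varphi}$ is a semiample $\mathbb Q$-divisor $\cL_\varphi$ on any sufficiently high model $W'$. For a model $W$, the \emph{excess}
\[ \ex_W(\varphi)=(\cK_{W'}-\cK_W)\cdot\cL_\varphi^n\ge0 \]
does not depend on $W'$.

\begin{lem}\label{truncation}
For all but finitely many $\tau>0$,
\[ -2\,n!\,b(F_\varphi\wedge\tau)\le\cK_W\cdot P_{F_\varphi\wedge\tau}^n+\ex_W(\varphi)+(L^n). \]
\end{lem}

\begin{proof}
We apply Riemann--Roch after a base change making the central fibre reduced. The homogeneity of the log canonical class \cite{BHJ} then gives
\[ -2\,n!\,b(F_\varphi)=K^{\log}_{W'/\PP^1}\cdot\cL_\varphi^n\le\cK_W\cdot\cL_\varphi^n+\ex_W(\varphi)+(L^n). \]
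For rational $\tau$ we have $F_\varphi\wedge\tau=F_{\varphi\wedge\tau}$ with $\varphi\wedge\tau\in\nH$ \cite[section 3.2.8]{Ino2}. By \cite[Proposition 1.7]{Ino2}, $\mathrm{MA}(\varphi\wedge\tau)\le\mathrm{MA}(\varphi)$ away from the trivial valuation. The excess is a non-negative combination of the masses at non-trivial valuations. So $\ex_W(\varphi\wedge\tau)\le\ex_W(\varphi)$, which proves the claim for rational $\tau$.

The left side is continuous outside a finite set by Lemma \ref{expansion}. The right side is continuous, because $P_{G\wedge\tau}\le P_{G\wedge\tau'}\le P_{G\wedge\tau}+(\tau'-\tau)[0]$ for $\tau\le\tau'$.
\end{proof}

\subsection{A Lech type inequality}

\begin{lem}\label{lech}
Let $W$ be a smooth projective variety of dimension $N\ge2$ and let $A$ be very ample. Put $\Theta=K_W+(N+1)A$, and take an integer $a\ge N$ with $aA-\Theta$ ample. Let $V\neq0$ be a space of sections of a line bundle, with moving part $M$. Let $A_0\in|A|$ be a smooth member not in its fixed part. Then
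\[ \dim V+\Big(a-\frac{N+1}2\Big)\dim V|_{A_0}\le\frac{(M+aA)^N+(M+aA-\Theta)^N}{2\,N!}. \]
\end{lem}

\begin{proof}
Let $W'$ be the normalized blow-up of the base ideal. Both $B=M+aA$ and $B-\Theta$ are ample on $W'$. Restriction to $A_0$ shows inductively that
\begin{equation}\label{growth}
h^0(M+iA)\ge\dim V+i\dim V|_{A_0}\qquad(i\ge0).
\end{equation}

General $N+1$ sections of $A$ define a finite map $W\to\PP^N$. Its ramification divisor represents $\Theta$. It is the degeneracy locus of general sections of the globally generated first jet bundle of $A$. So it is reduced, and it contains the centre of no exceptional divisor of $W'$. Hence $\Theta$ is reduced on $W'$, and $f:W'\to\PP^N$ has ramification index two along it.

We spread out and specialize to an algebraically closed field of odd characteristic $p>\deg f$. This keeps the above properties and the intersection numbers, and it keeps the lower bounds \eqref{growth} by semicontinuity. Let $\mathrm{Fr}$ be the $q$-th power Frobenius of $\PP^N$. Since $\mathrm{Fr}$ is flat and $f$ is generically \'etale, the map $\mathrm{Fr}^*f_*\cO(B)\to f_*\cO(qB)$ is injective. Let $S\subset H^0(qB)$ be the image of the global sections.

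We have $\mathrm{Fr}_*\cO=\bigoplus_{j=0}^N\cO(-j)^{c_j}$, where $c_j$ counts the elements of $\{0,\dots,q-1\}^{N+1}$ with sum $qj$. Thus $\sum c_j=q^N$ and $\sum jc_j\le q^N(N+1)/2$. The projection formula and \eqref{growth} give
\[ \dim S=\sum_jc_j\,h^0(B-jA)\ge q^N\Big(\dim V+\Big(a-\frac{N+1}2\Big)\dim V|_{A_0}\Big). \]

For an upper bound, consider the completed local ring at a component of $\Theta$. It has the form $O'\oplus O'y$, where $y$ is a uniformizer and $O'$ is unramified over the completed local ring of $\PP^N$. Elements of $O'$ have even order. Locally an element of $S$ is $\sum g_is_i^q$ with $g_i\in\cO_{\PP^N}$, so it lies in $O'+O'y^q$. Its order is therefore even or at least $q$.

Put $h(j)=h^0(qB-j\Theta)$. For large $q$ and $0\le j\le q$, this is a polynomial in $(q,j)$, by Fujita vanishing. Filtering $S$ by the order along $\Theta$, we get
\[ \dim S\le h(q)+\sum_{j<q\text{ even}}\big(h(j)-h(j+1)\big)=\frac{h(0)+h(q)}2+O(q^{N-1}). \]
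Divide both bounds by $q^N$ and let $q\to\infty$.
\end{proof}

\begin{prop}\label{lower}
Let $G$ be a $T$-invariant filtration of $R$ with weights in $[cm,Cm]$, where $c>0$. Then $m^{-n}(w_m(G)-m^NE(G))$ has an upper bound depending only on $(X,L)$ and $C$. For every model $W$,
\[ -2\,n!\,b(G)\ge\cK_W\cdot P_G^n-(L^n). \]
\end{prop}

\begin{proof}
We have $w_m(G)\le\dim V_m$ and $M_m^N\le m^NP^N$. Lemma \ref{lech}, applied on each component, and (P1) give the first claim.

Put $e_j=\operatorname{ord}_{\Delta_j}\mathfrak p\ge1$ and $x_j=\inf_{W'}\Delta_{j,W'}\cdot P^n\ge0$. Let $V'_m\subset V_m$ consist of the sections with coefficients in $\mathfrak p$, and let $M'_m$ be its moving part. We estimate $V'_m$ and $V_m/V'_m$ separately.

On a model $W'$ carrying $M_m$ we have $M'_m\le M_m-\sum e_j\Delta_{j,W'}$. So $M'_m\cdot P^n\le mP^N-\sum e_jx_j$. Applying (P2) on each component, we get
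\[ M_m'^N\le m^NP^N-Nm^n\sum e_jx_j+O(m^{n-1}). \]
Multiplication by a fixed non-zero-divisor in $\mathfrak c$ embeds $V_{m-l}$ in $V'_m$. Hence $B\cdot(M'_m/m)^n\to B\cdot P^n$ for every $B$.

Take a very general $A_0\in|A|$ on a component of $W$. Each $V_k$ with $k$ large maps $A_0$ birationally onto a variety of degree $A\cdot M_k^n$. It follows that $\varliminf m^{-n}\dim V'_m|_{A_0}\ge A\cdot P^n/n!$. Since $aA-\Theta/2=(a-\frac{N+1}2)A-K_W/2$, the terms involving $A$ cancel in Lemma \ref{lech}. Summing over the components,
\begin{equation}\label{kernel}
\dim V'_m\le m^NE(G)-\frac{m^n}{n!}\Big(\frac12K_W\cdot P^n+\sum e_jx_j\Big)+o(m^n).
\end{equation}

The quotient $V_m/V'_m$ embeds in $\bigoplus_SV_m|_{S\times\PP^1}$, where $S$ runs over the components of the singular locus. Those of dimension less than $n-1$ contribute $O(m^{n-1})$. Let $\dim S=n-1$, and let $\Delta_j$ map onto $S$ with degree $f_j$. Fujita approximation on $S\times\PP^1$ gives
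\[ f_j\lim_m\frac{n!}{m^n}\dim V_m|_{S\times\PP^1}=\lim_k\Delta_{j,W_k}\cdot(M_k/k)^n\le x_j, \]
where $W_k$ carries $M_k$. The inequality holds because a strict transform is at most the pull-back.

The sum of $e_jf_j$ over these $j$ is the multiplicity of $X$ along $S$, which is at least two. So the minimum of $x_j/f_j$ over these $j$ is at most half the corresponding sum of $e_jx_j$. Therefore
\[ \dim V_m/V'_m\le\frac{m^n}{2\,n!}\sum e_jx_j+o(m^n). \]
Together with \eqref{kernel}, this gives $-2\,n!\,b(G)\ge K_W\cdot P^n+\sum x_j$ for every $W$. As $W$ gets higher, $\Delta_W\cdot P^n$ decreases to $\sum x_j$, while $\cK_W\cdot P^n$ increases by \eqref{discrepancy}. Since $W_{0,\mathrm{red}}\cdot P^n\le(L^n)$, the second claim follows.
\end{proof}

\subsection{Approximation with bounded excess}

\subsubsection{Big divisors}

\begin{lem}[Trusiani \cite{Tru}]\label{fujita}
Let $D$ be a big divisor on a smooth projective $W$ of dimension $N$. Let $M_m$ be the moving part of $|mD|$ on a resolution $W_m$. Then $K_{W_m/W}\cdot M_m^n=o(m^n)$.
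\end{lem}

\begin{proof}
Put $Q=\lim M_m/m$. By \cite{BFJ}, we have $D\cdot Q^n=Q^N$, and every prime divisor lying over the augmented base locus $\mathbf B_+(D)$ has zero intersection with $Q^n$. So we may blow up over $\mathbf B_+(D)$. As in \cite{Tru}, we may then assume $kD=B+B'$, with $B$ ample, $B'$ effective and $B\cdot Q^n=kQ^N$.

After enlarging $k$, the divisors $B$ and $K_W+B$ are free, and $\cO(mD+B)\otimes\mathcal J(\|mD\|)$ is globally generated for all $m$ \cite[section 11.2]{Laz}. By subadditivity, $M:=M_m\ge(m-k)Q+B$ up to linear equivalence.

Let $M'$ be the moving part of $|K_{W_m}+(N+1)M|$, and let $M''$ be that of $|K_W+B+(N+1)mD|$. Consider the nef divisors
\[ B_0=(N+2)M+K_W+B,\qquad B_1=M+M'+B,\qquad B_2=M+M''. \]
Up to linear equivalence, $B_0,B_1\le B_2\le yD+K_W+B$ with $y=(N+2)m$. The lower bound on $M$ estimates $B_0^N$ from below, and (P2) estimates $B_2^N$ from above. Both estimates equal
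\[ y^NQ^N+Ny^n(K_W+B)\cdot Q^n+O(m^{n-1}). \]

For large $m$, let $g$ be the birational contraction onto a normal variety defined by $M$. By Kawamata--Viehweg vanishing and Castelnuovo--Mumford regularity, $g_*\cO(K_{W_m}+(N+1)M)$ is globally generated. So the fixed part of $|K_{W_m}+(N+1)M|$ is contracted by $g$. As $B_0-M$ is nef, we conclude
\begin{align*}
K_{W_m/W}\cdot M^n&=(B_1-B_0)\cdot M^n\le(B_2-B_0)\cdot B_0^n\\
&\le B_2^N-B_0^N=O(m^{n-1}).\qedhere
\end{align*}
\end{proof}

\subsubsection{General filtrations}

\begin{prop}\label{approx}
Let $G$ be a $T$-invariant filtration of $\tilde R$ with weights in $[0,Cm]$. Suppose $P=P_G$ is big and $\sup_WK_W\cdot P^n<\infty$. Then there are a model $W$ and $T$-invariant $\psi_i\in\nH(\tilde X,L)$ such that
\[ 0\le\psi_i\le C+1,\qquad d_1(F_{\psi_i},G)\to0,\qquad\ex_W(\psi_i)\le3N+2, \]
and $\psi_i$ vanishes on the analytification of the zero set of $\mathfrak c$.
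\end{prop}

\begin{proof}
Choose $W$ so that $K_{W'/W}\cdot P^n\le1$ for all higher models $W'$.

\emph{Step 1.} Let $P_{W'}$ be the limit of the push-forwards of $M_k/k$ to $W'$. By the negativity lemma, $P_{W'}\ge M_k/k$ for all $k$. We claim that $\inf_{W'}P_{W'}\cdot P^n=P^N$.

Put $B=L+C[0]$. Let $\mathfrak b_k\subset\cO_W$ be the base ideal of $V_k\subset H^0(kB)$, and let $\mathfrak j_m$ be the asymptotic multiplier ideal of exponent $m$. Take a model $W'$ on which $\mathfrak j_m$ becomes $\cO(-J)$. Subadditivity gives $\mathfrak b_{mk}\subset\mathfrak j_m^k$, so $P_{W'}\le B-J/m$.

For some $k$ we have $\mathfrak j_m=\mathcal J(\mathfrak b_k^{m/k})$. On a higher model $W''$ carrying $M_k$, the definition of the multiplier ideal gives
\[ J\ge m(B-M_k/k)-W''_0-K_{W''/W}. \]
Hence $P_{W'}\cdot P^n\le P^N+((L^n)+1)/m$, which proves the claim.

\emph{Step 2.} Let $\varepsilon>0$ be small and rational. By Step 1, there are a model $W'$ and a $\mathbb Q$-divisor $P'\ge P_{W'}$ on it with $P'\cdot P^n\le P^N+\varepsilon$. We obtain $P'$ by slightly raising the vertical coefficients of $P_{W'}$. Put
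\[ D=P'+\varepsilon K_{W'/W}. \]
Then $H^0(mD)=V_m(G')$ for a $T$-invariant filtration $G'$ with weights in $[0,(C+1)m]$. Its limit $Q=P_{G'}$ satisfies $P\le Q\le D$.

Since $D\cdot P^n\le P^N+2\varepsilon$, property (P2) on each component gives $Q^N-P^N\le3N\varepsilon$ for small $\varepsilon$. In particular $d_1(G',G)\le3N\varepsilon/N!$. The orthogonality $D\cdot Q^n=Q^N$ gives
\[ \varepsilon K_{W'/W}\cdot Q^n=Q^N-P'\cdot Q^n\le Q^N-P^N\le3N\varepsilon . \]
Define $\varphi$ by $\cL_\varphi=M_k(G')/k$, with $k$ large and divisible. By Lemma \ref{fujita} and \eqref{discrepancy}, $\ex_W(\varphi)\le3N+1$. By (P1), $d_1(F_\varphi,G')$ is as small as we wish.

\emph{Step 3.} Write $\cL_\varphi=L+\Phi$ on a model $W''$ dominating $W$, and write $\mathfrak c\,\cO_{W''}=\cO(-\Sigma)$. Fix $l$ such that $\mathfrak c\otimes\cO(lL)$ is generated on $\tilde X$ by its space of sections $\mathfrak c_l$. For divisible $k$, define $\psi$ by letting $(k+l)\cL_\psi$ be the moving part of
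\[ \tilde R_{k+l}+\mathfrak c_l\cdot V_k(F_\varphi). \]
Then $0\le\psi\le\varphi$, and $\psi$ vanishes over the zero set of $\mathfrak c$.

As a subseries of $|(k+l)L+k\Phi|$, this series has base ideal $\cO(-k\Phi)+\cO(-\Sigma)$. The ideal is monomial with respect to $\Delta_{W''}+W''_{0,\mathrm{red}}$. Its normalized blow-up is therefore log crepant, so $\ex_{W''}(\psi)=0$. Moreover
\[ \frac{k\cL_\varphi+(lL-\Sigma)}{k+l}\le\cL_\psi\le\cL_\varphi, \]
and all three divisors are nef. As $k\to\infty$, we get $d_1(F_\psi,F_\varphi)\to0$ and
\[ \ex_W(\psi)=(\cK_{W''}-\cK_W)\cdot\cL_\psi^n\to\ex_W(\varphi). \]
Letting $\varepsilon\to0$, with $W$ fixed, finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{reg}}

After a shift, the weights of $F$ lie in $[m,Cm]$. Let $n_1$ be the coefficient of $m^{n-1}$ in $\dim R_m$. For $t\ge0$ we have
\begin{equation}\label{layer}
e^{-t}=1-\int_0^\infty\min\{t,\tau\}e^{-\tau}d\tau .
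\end{equation}
Fatou's lemma applies by the first claim of Proposition \ref{lower}, and gives
\[ U(F)\ge n_1-\int_0^\infty b(F\wedge\tau)e^{-\tau}d\tau. \]
Fix an integer $r\ge1$ and put $P_\tau=P_{r(F\wedge\tau)}$. As $b$ is homogeneous, Proposition \ref{lower} gives, for every model $W$,
\begin{equation}\label{Ulower}
U(F)\ge n_1+\frac1{2r\,n!}\int_0^\infty\big(\cK_W\cdot P_\tau^n-(L^n)\big)e^{-\tau}d\tau .
\end{equation}

The integrand increases with $W$, and $P_\tau=P_{rF}$ for $\tau\ge C$. Since $U(F)<\infty$, the numbers $K_W\cdot P_{rF}^n\le\cK_W\cdot P_{rF}^n$ are bounded above. So Proposition \ref{approx} applies to $r\tilde F$ and yields $W$ and $\psi_i$. Let $F_i$ be the restriction of $r^{-1}F_{\psi_i}$ to $R$. Its weights lie in $[0,(C+1)m]$, and $d_1(F_i,F)\to0$. Its graded ring embeds in that of $F_{\psi_i}$, so it is reduced.

We check that $F_i$ is a test configuration. After scaling to integer weights, the Rees algebra of $F_{\psi_i}$ is finitely generated. Since $\psi_i$ vanishes over the zero set of $\mathfrak c$, sections of positive weight lie in $\sqrt{\mathfrak c}$. So each generator of positive weight has a power in the Rees algebra of the restriction to $R$. The other generators are integral over $R[z]$. Finite generation follows from the Artin--Tate lemma.

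For the same reason, all sections of weight at least some constant lie in $\mathfrak c\subset R$. So the weights on $\tilde R_m/R_m$ are bounded independently of $m$. Restriction to $R$ thus changes $\sum e^{-a_j/m}$ by $-\dim\tilde R_m/R_m+O(m^{n-2})$. Now Lemma \ref{expansion}, \eqref{layer} and Lemma \ref{truncation} give
\begin{align*}
U(F_i)&=n_1-\frac1r\int_0^\infty b(F_{\psi_i}\wedge r\tau)e^{-\tau}d\tau\\
&\le n_1+\frac1{2r\,n!}\int_0^\infty\big(\cK_W\cdot P_{F_{\psi_i}\wedge r\tau}^n+3N+2+(L^n)\big)e^{-\tau}d\tau .
\end{align*}
By (P3), dominated convergence and \eqref{Ulower},
\[ \varlimsup_{i\to\infty}U(F_i)\le U(F)+\frac{3N+2+2(L^n)}{2r\,n!}. \]
We let $r\to\infty$ and take a diagonal sequence. The last claim of the theorem holds because $Z$ and $\check\sigma$ are $d_1$-continuous under a common linear bound. \qed

\section{Maximizing the characteristic $\mu$-entropy}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{converse}}\label{equivalence}

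\subsubsection{From semistability to the inequality}\label{forward}

Assume (a), and let $G$ be a filtration of $R$. We may suppose $U(G)<\infty$, since otherwise $\cmu^\lambda(G)=-\infty$. Define the initial filtration $G'$ of $\gr_FR$ by letting $G'^b\gr_F^aR_m$ be the image of $F^aR_m\cap G^bR_m$. It is a filtration of $(X_o,L_o)$, invariant under the torus $T$ generated by $\xi$.

A basis diagonalizing $F$ and $G$ induces a basis diagonalizing $F_\xi$ and $G'$, with the same pairs of weights. Hence
\[ \cmu^\lambda(G')=\cmu^\lambda(G),\qquad\cmu^\lambda(F_\xi)=\cmu^\lambda(F),\qquad D(G'\|F_\xi)=D(G\|F). \]
Since $X_o$ is reduced, Theorem \ref{reg} gives $T$-equivariant test configurations $G_i$ of $X_o$ approximating $G'$. By \eqref{identity} and Proposition \ref{finite},
\begin{equation}\label{approxineq}
\cmu^\lambda(G_i)\le\cmu^\lambda(F_\xi)+\lambda D(G_i\|F_\xi).
\end{equation}
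We can diagonalize $G_i$ and $G'$ together in each $T$-weight space. The normalized weights are uniformly bounded, so $|D(G_i\|F_\xi)-D(G'\|F_\xi)|\le Cd_1(G_i,G')$. Letting $i\to\infty$ proves (c). Clearly (c) implies (b).

\subsubsection{From the inequality to semistability}

Assume (b), and let $H$ be a $T$-equivariant test configuration of $X_o$. After passing to a Veronese subring, $\gr_H\gr_FR$ is generated in one degree $d$. Lift a bihomogeneous basis in that degree, with weights $(a_i,h_i)$, to a basis $(y_i)$ of $R_d$. For a real vector $w$, let $F_w$ be the filtration generated by giving $y_i$ the weight $w_i$. Thus $F_a=F$.

Order the monomials of each degree by their $a$-weight, then by their $h$-weight, then by a monomial order. Take a Gr\"obner basis of the relations in $R$, with the smallest terms as initial terms. The standard monomials form a basis of both $R$ and $\gr_H\gr_FR$. They diagonalize $F_w$ whenever the initial term of each Gr\"obner basis element has minimal $w$-weight. This condition defines a rational polyhedral cone, which contains $a+\rho h$ for small $\rho\ge0$.

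By Lemma \ref{expansion} for the initial monomial algebra, $\cmu^\lambda(F_w)$ and $D(F_w\|F)$ are restrictions of smooth functions to this cone. The second is a relative entropy, so it is $O(|w-a|^2)$. The inequality \eqref{mainineq} holds at the rational points of the cone, hence on the whole cone. Taking $w=a+\rho h$ gives
\[ \cmu^\lambda(F_\xi+\rho H)\le\cmu^\lambda(F_\xi)+O(\rho^2). \]
So $\Fut^\lambda_\xi(H)\ge0$ by \eqref{variation}. This proves Theorem \ref{main}.

For $\lambda\le0$, condition (c) shows that $F$ is a maximizer. The other implication in Corollary \ref{converse} is \cite[Theorem 1.2]{Ino2}.

\subsubsection{Uniqueness}

If $\lambda<0$ and $G$ is another maximizer, then \eqref{mainineq} gives $D(G\|F)=0$. The next lemma completes the proof of Corollary \ref{converse}.

\begin{lem}\label{unique}
Let $F,G$ be finitely generated with reduced central fibres. If $D(G\|F)=0$, then $G$ is a shift of $F$.
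\end{lem}

\begin{proof}
Shift $G$ so that $Z(G)=Z(F)$. Pinsker's inequality gives $d_1(F,G)=0$. Consider the filtration $G'-F_\xi$ of $\gr_FR$, whose weights are $b_i-a_i$.

Suppose the $G$-weight of some $f\in R_k$ exceeds its $F$-weight by $\delta>0$. Then its class $\bar f\in\gr_FR$ has weight at least $\delta$. Put $m=jk$. The elements of $\gr_FR_m$ of weight at least $-j\delta/2$ form a subspace of codimension $o(m^n)$. As $X_o$ is reduced, $\bar f$ is non-zero on an $n$-dimensional component. So multiplication by $\bar f^j$ has rank at least $cm^n$ on this subspace, for some $c>0$. The image lies in degree $2m$ and has weights at least $j\delta/2$. This contradicts $d_1(F,G)=0$. Hence $G\subset F$, and equality follows by symmetry.
\end{proof}

\subsection{Proof of Theorem \ref{klt}}\label{positive}

The $G_i$ in section \ref{forward} have reduced central fibres. So Proposition \ref{lsi} allows us to replace the coefficient of $D$ in \eqref{approxineq} by $\lambda-c$. This proves (1).

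We prove (2). Maximality implies semistability by \cite[Theorem 1.1]{Ino2}, and the case $\lambda<0$ is Corollary \ref{converse}. Let $0\le\lambda\le\pi\alpha/2$, where $\alpha=\alpha(X,L)$, and suppose $(X,L)$ is $\cmu^\lambda_\xi$K-semistable. By \cite[section 4.2.9]{Ino2}, the function $\cmu^0(F_\xi)+2\pi A_X(v_\xi)$ of $\xi$ is bounded. Hence $\cmu^0(F_\xi)\le C-2\pi\alpha w(\xi)$.

Let $F_0$ be the trivial filtration. Both $\check\sigma(F_\xi)-\check\sigma(F_0)$ and $D(F_0\|F_\xi)$ are at most $w(\xi)$. So \eqref{mainineq} with $G=F_0$ gives
\[ \cmu^0(F_0)\le C-(2\pi\alpha-2\lambda)w(\xi)\le C-\pi\alpha w(\xi). \]
Thus $w(\xi)$ is bounded in terms of $(X,L)$, and the constant $c$ in (1) is uniform. Put $\lambda_0=\min\{c,\pi\alpha/2\}$. For $\lambda<\lambda_0$, part (1) and Lemma \ref{unique} show that $F_\xi$ is the unique maximizer. \qed

\subsection{Proof of Theorem \ref{slc}}\label{vectorfree}

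\subsubsection{Boundedness}

Let $X$ be semi log canonical, and let $F$ have weights in $[m,Cm]$. We use \eqref{Ulower} with $W=Y\times\PP^1$. The divisor $K_Y+\Delta-K_X$ is effective, and $n_1=-(K_X\cdot L^{n-1})/(2(n-1)!)$. With $L_\tau=L+r\tau[0]\ge P_\tau$, we obtain
\begin{equation}\label{slcbound}
U(F)\ge-\frac1{2r\,n!}\int_0^\infty K_X\cdot(L_\tau^n-P_\tau^n)e^{-\tau}d\tau-\frac{(L^n)}{r\,n!}.
\end{equation}
Take $c\ge0$ with $cL-K_X$ nef. The class $L_\tau^n-P_\tau^n$ is non-negative on nef divisors, so
\begin{align*}
K_X\cdot(L_\tau^n-P_\tau^n)&\le cL_\tau\cdot(L_\tau^n-P_\tau^n)\le c(L_\tau^{n+1}-P_\tau^{n+1})\\
&=cr(n+1)!\int(\tau-t)_+\nu_F .
\end{align*}
Letting $r\to\infty$ gives $\cmu^0(F)\le2\pi c(n+1)$. Since $\check\sigma$ is bounded below by Jensen's inequality, $\mathsf M=\sup\cmu^\lambda$ is finite for $\lambda\le0$.

\subsubsection{Compactness of maximizing vectors}

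One implication of Theorem \ref{slc}, and its last claim, are in Corollary \ref{converse}. Conversely, assume the condition on test configurations. Then there are $\xi_j$ in the Lie algebra $\mathfrak t$ of a maximal torus with $\cmu^\lambda(F_{\xi_j})\to\mathsf M$.

Let $\nu,\beta$ be given by Lemma \ref{expansion} for the weights of this torus. Put $u_j=e^{-\langle x,\xi_j\rangle}/Z(F_{\xi_j})$ and $u_*=1/\nu(1)$. For $0<\varepsilon<1$, the function $u=(1-\varepsilon)u_j+\varepsilon u_*$ is log-convex. So giving the weight $-m\log u(\chi/m)$ to the $\chi$-weight space of $R_m$ defines a filtration. Its entropy $-4\pi\beta(u)+\lambda(n+\nu(u\log u))$ is at most $\mathsf M$, by Theorem \ref{reg}. It equals
\[ (1-\varepsilon)\cmu^\lambda(F_{\xi_j})+\varepsilon\cmu^\lambda(F_0)+|\lambda|\,\nu\Big((1-\varepsilon)u_j\log\frac{u_j}u+\varepsilon u_*\log\frac{u_*}u\Big). \]
Both relative entropies are non-negative. Therefore, for every $\varepsilon$,
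\begin{equation}\label{KL}
\varlimsup_{j\to\infty}\nu\Big(u_*\log\frac{u_*}u\Big)\le\frac{\mathsf M-\cmu^\lambda(F_0)}{|\lambda|}.
\end{equation}

Suppose $\xi_j$ is unbounded modulo scalars. Along a subsequence its direction converges to a non-scalar $\zeta$. As $X$ is reduced, $\langle x,\zeta\rangle$ is not $\nu$-almost everywhere constant. Hence $u_j\to0$ uniformly on a set of $u_*\nu$-measure $p>0$. By Jensen's inequality on this set and on its complement, the left side of \eqref{KL} is at least $p\log(1/\varepsilon)-1$. This is absurd for small $\varepsilon$.

So a subsequence converges modulo scalars to a vector $\xi$ with $\cmu^\lambda(F_\xi)=\mathsf M$. By Corollary \ref{converse}, $(X,L)$ is $\cmu^\lambda_\xi$K-semistable. \qed

\section{Appendix: One-dimensional illustrations}

Recall that $\cmu^\lambda_0$K-semistability is ordinary K-semistability, for every $\lambda$.

\begin{eg}[Large $\lambda$, after \cite{Ino1}]\label{line}
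The pair $(\PP^1,\cO(1))$ is K-semistable. For the vector with weights $(0,k)$ on the coordinates,
\[ \cmu^\lambda(F_\xi)-\cmu^\lambda(F_0)=\frac{\lambda-8\pi}{24}k^2+O(k^3). \]
So $F_0$ is not a maximizer for $\lambda>8\pi$.
\end{eg}

\begin{eg}[The triangle]\label{triangle}
Let $X=\{xyz=0\}\subset\PP^2$, and let $\xi_k$ have weights $(0,k,k)$. Counting monomials gives $Z(F_{\xi_k})=2(1-e^{-k})/k+e^{-k}$ and $U(F_{\xi_k})=0$. As $K_X=0$, the bound \eqref{slcbound} shows that every $F_{\xi_k}$, including $F_0$, maximizes $\cmu^0$. So $X$ is K-semistable, and uniqueness fails at $\lambda=0$.

For every $\lambda>0$ we have $\cmu^\lambda(F_{\xi_k})=\lambda\log k+O(1)\to\infty$. Thus there is no maximizer, although $X$ is semistable and every test configuration is dominated by a vector. Corollary \ref{converse} and Theorem \ref{slc} therefore fail for all $\lambda>0$. Also, klt cannot be weakened to semi log canonical in Theorem \ref{klt}.
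\end{eg}

\begin{eg}[The line pair]\label{conic}
Let $X=\{yz=0\}\subset\PP^2$, so that $-K_X=L$. Since $P_\tau\le L+rC[0]$, the bound \eqref{slcbound} gives $U(F)>0$ for every $F$. The vectors with weights $(0,k,k)$ have $\cmu^0=-2\pi k/(e^k-1)\to0$. So every test configuration is dominated by a vector, but the supremum $0$ is not attained. By Corollary \ref{converse}, $X$ is not $\cmu^0_\xi$K-semistable for any $\xi$. Hence Theorem \ref{slc} fails at $\lambda=0$.
\end{eg}

\begin{eg}[Embedded points]\label{embedded}
Let $R=\mathbb C[x,y]\oplus I$, where the square zero ideal $I$ is the module $\mathbb C[x,y]/(y)\oplus(\mathbb C[x,y]/(x))^{\oplus2}$. Then $X$ is a line with two embedded points. Let $\xi$ have weights $(0,k)$ on $(x,y)$, and put $\beta(f)=\frac32f(0)+\frac52f(1)$. We have
\[ Z(F_\xi)=\int_0^1e^{-k\theta}d\theta,\qquad U(F_\xi)=\beta(e^{-k\theta}). \]
The ratio $U/Z$ attains its minimum $\kappa>0$ at some $k>0$, which we fix.

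Let $H$ be an equivariant test configuration. There is a concave piecewise affine $h$ such that $x^{m-j}y^j\in R/I$ has weight at most $mh(j/m)$, with equality to leading order. By finite generation, the weights on $I_m$ are $mh(0)+O(1)$ and, twice, $mh(1)+O(1)$. By \eqref{variation},
\[ \frac{Z(F_\xi)}{4\pi}\Fut^0_\xi(H)\ge\kappa\int_0^1he^{-k\theta}d\theta-\beta(he^{-k\theta}). \]
The right side vanishes for affine $h$, by the choice of $k$. So we may assume $h(0)=h(1)=0$. Then $h\ge0$ and the right side is non-negative. Thus $X$ is $\cmu^0_\xi$K-semistable.

Now let $G$ be $k$ times the $(x-y)$-adic filtration. It has $Z(G)=Z(F_\xi)$, while
\[ U(G)=\tfrac12+\tfrac72e^{-k}<\tfrac32+\tfrac52e^{-k}=U(F_\xi). \]
So $F_\xi$ does not maximize $\cmu^0$.
\end{eg}

\end{document}
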